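\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\tBun}{\widetilde{\Bun}}
\newcommand{\bBun}{\overline{\Bun}}
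\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Singular supports on Drinfeld's compactifications]{Singular supports of intersection cohomology complexes on Drinfeld's compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of a complex reductive group $G$. We prove that the intersection cohomology complex of Drinfeld's compactification $\tBun_P$ has irreducible singular support. This was previously known for Borel subgroups of $\mathrm{SL}_n$. For the second compactification $\bBun_P$, we prove that irreducibility holds exactly when the principal nilpotent elements of the dual Levi subalgebra are special in the Langlands dual Lie algebra.
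\end{abstract}

\maketitle

\section{Introduction}

\subsection{The irreducibility problem}

We work over $\C$. Fix a smooth connected projective curve $C$, a connected reductive group $G$ whose derived subgroup is simply connected, and a parabolic subgroup $P$ with Levi factor $M$. Drinfeld's stack $\tBun_P$ compactifies the fibers of $\Bun_P\to\Bun_G$. Its intersection cohomology complex is the kernel which defines geometric Eisenstein series~\cite{bg}. When $P$ is a Borel subgroup, its singularities are those of the quasimap and Zastava spaces of~\cite{fm}.

The stalks of this complex were computed in~\cite{ffkm,bfgm}. Much less is known about its singular support. The singular support of an intersection cohomology complex always contains the conormal variety of the underlying space, and one calls it \emph{irreducible} if it contains nothing else. In 1997 Finkelberg, Kuznetsov and Mirkovi\'c proved irreducibility for quasimaps from $\bbP^1$ to the complete flag variety of $\mathrm{SL}_n$~\cite{fkm}. They did so by studying the differential of Laumon's small resolution, a construction particular to type $A$. To our knowledge the question has remained open for other groups. The best general result we know is an upper bound due to F{\ae}rgeman and Kj{\ae}rsgaard~\cite{fk}: the singular support of the extension by zero of the constant sheaf on $\Bun_P$, hence also that of $\IC_{\tBun_P}$, lies in the union of the conormal bundles to the defect strata.

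In this paper we prove that \emph{the singular support of $\IC_{\tBun_P}$ is irreducible for all $G$, $P$ and $C$, and for every field of coefficients}; see Theorem~\ref{thm:main}. We do this by showing that the local Euler obstruction of $\tBun_P$ is given by Kostant's partition function for the nilradical of the dual parabolic subalgebra.

\begin{rmk}
Irreducibility cannot be read from the stalks alone. Spherical Schubert varieties in the affine Grassmannian have, in a stable range, the same intersection cohomology stalks as Zastava spaces. Yet their singular supports contain the conormal bundles to all strata~\cite{em}.
\end{rmk}

\subsection{Relation with special nilpotent orbits}

There is a second compactification $\bBun_P$, equal to the first one if $P$ is a Borel subgroup. For $C=\bbP^1$, its fiber over the trivial $G$-torsor is the space of quasimaps to $G/P$. For this stack, with coefficients of characteristic $0$, the answer depends on $P$. Let $\check e$ be a principal nilpotent element in the Levi subalgebra $\check\fm$ of the dual Lie algebra $\check\fg$. We prove in Theorem~\ref{thm:special} that
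\[
\IC_{\bBun_P}\text{ has irreducible singular support}
\iff
\check e\text{ is special in }\check\fg,
\]
where ``special'' has Lusztig's meaning. The same condition is necessary and sufficient for irreducibility on the spaces of quasimaps from $\bbP^1$ to $G/P$ of all degrees. It holds for every partial flag variety of $\mathrm{SL}_n$. It holds for a quadric of dimension $n\ge3$ exactly when $n$ is even, and for the Lagrangian Grassmannian of $\C^{2n}$ exactly when $n$ is odd. When it fails, we do not determine the multiplicities of the additional components.

\subsection{Euler obstructions and Whittaker functions}

By Kashiwara's index theorem, irreducibility means that the Euler characteristics of the stalks agree, up to sign, with the local Euler obstruction. We compute the latter on Zastava schemes, which serve as conical local models.

The Euler obstruction at the vertex of a cone equals its integral over a general affine hyperplane section~\cite{bls}. The difficulty is to find a section which is general enough for this formula and symmetric enough for a computation. We use the functions $W_\xi$ which pair an element $\xi\in\fg$ with the derivative at $\infty$ of a based quasimap. Conormal vectors to a Zastava scheme are polynomial Higgs fields. If such vectors converged to the differential of $W_\xi$, the underlying rational curves would be trapped near a Springer fiber of $\xi$, and this is impossible when that fiber is finite. We then choose $\xi$ centralized by a large torus and localize. For $\tBun_P$, this leaves only a computation for $\mathrm{SL}_2$.

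Torus localization was applied to Euler obstructions by Evens and Mirkovi\'c~\cite{em}. For a principal nilpotent $\xi$, the function $W_\xi$ is the usual Whittaker function, whose cohomology on Zastava spaces was studied by Raskin~\cite{raskin}. The idea that Whittaker functionals measure microlocal multiplicities appears, for sheaves on $\Bun_G$, in~\cite{fr,nt}.

\subsection{Contents}

Section~\ref{sec:prelim} fixes notation and collects facts on characteristic cycles. Section~\ref{sec:drinfeld} recalls the two compactifications and their stalks, and sets up the local models. The new arguments begin in Section~\ref{sec:euler}, which establishes a product formula for Euler obstructions. It is applied to $\tBun_P$ in Section~\ref{sec:tilde}, and to $\bBun_P$ in Section~\ref{sec:bar}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Groups and lattices}

Choose a maximal torus and a Borel subgroup $T\subset B\subset P$ with $T\subset M$, and let $U$ be the unipotent radical of $P$. Gothic letters denote Lie algebras, and checks denote Langlands dual objects. For a subgroup $L$ normalized by $T$, we write $\fR(L)$ for the set of roots in $\fl$ and $\fR_+(L)$ for the positive ones. We fix a nondegenerate invariant symmetric form $(\,,)$ on $\fg$. The base point of $G/P$ is denoted $p_0$.

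To treat both compactifications at once, we let $H$ be either $U$ or $[P,P]$. Accordingly $\fh^\perp$ is $\fp$ or $\mathfrak z(\fm)+\fu$. Let $\bar M=P/H$, let $\bar T\subset\bar M$ be the image of $T$, and let $\bY=X_*(\bar T)$. For a root $\alpha$, we write $\bar\alpha\in\bY$ for the image of the \emph{coroot} $\alpha^\vee$. The nonzero elements $\bar\alpha$ with $\alpha$ simple freely generate a monoid $\bY_{\ge0}$. It consists of the elements of $\bY$ which pair nonnegatively with all dominant characters of $T$ that factor through $\bar T$.

The form identifies $\fa=\ft\cap\fh^\perp$ with the dual of $\bY\otimes\C$. For $\zeta\in\fa$ and a root $\alpha$, we have $(\zeta,\bar\alpha)=0$ if and only if $\alpha(\zeta)=0$.

\subsection{Characteristic cycles}

We refer to~\cite{ms} for the following facts. Let $Y$ be an equidimensional closed subvariety of a smooth variety $J$. Its conormal variety $\Lambda_Y\subset T^*J$ is the closure of the conormal bundle of a smooth dense open subset. The local Euler obstruction $\Eu_Y(y)$ depends only on the analytic germ $(Y,y)$, equals $1$ at smooth points, and is multiplicative under products. For a nonreduced scheme, it refers to the underlying reduced scheme.

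A perverse sheaf $\mathcal F$ with coefficients in a field has a characteristic cycle $\sum_V m_V[\Lambda_V]$, determined by the index formula
\[
\chi(\mathcal F_y)=\sum_V(-1)^{\dim V}m_V\,\Eu_V(y).
\]
The $m_V$ are nonnegative, and the support of this cycle is the singular support of $\mathcal F$. For $\mathcal F=\IC_Y$, the components of $Y$ have multiplicity $1$. So the singular support of $\IC_Y$ is irreducible, in the sense that it equals $\Lambda_Y$, if and only if
\begin{equation}
\label{eq:criterion}
(-1)^{\dim Y}\chi\bigl((\IC_Y)_y\bigr)=\Eu_Y(y)\qquad\text{for all }y\in Y.
\end{equation}
Both sides are compatible with smooth pullback. This condition therefore makes sense for stacks, where it is checked on smooth charts.

The next observation is due to Vilonen and Williamson~\cite{vw}.

\begin{lem}
\label{lem:coeff}
If $\IC_Y(\Q)$ has irreducible singular support, then so does $\IC_Y(\Bbbk)$ for every field $\Bbbk$.
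\end{lem}

\begin{proof}
The perverse sheaf $\IC_Y(\Z)$ is torsion-free, so $\Bbbk\otimes^L\IC_Y(\Z)$ is perverse. Its stalks have the same Euler characteristics as those of $\IC_Y(\Q)$, so its characteristic cycle is $[\Lambda_Y]$. It has $\IC_Y(\Bbbk)$ as a subquotient, and the $m_V$ are additive and nonnegative.
\end{proof}

From now on, coefficients are in $\Q$ unless stated otherwise.

\subsection{Integration with respect to the Euler characteristic}
\label{ss:integration}

Let $Y$ be a variety with a $\Gm$-action, $W:Y\to\bbA^1$ a function of weight $1$, and $\varphi$ an invariant constructible function. We set
\[
\la\varphi,W\ra_Y=\int_{W^{-1}(0)}\varphi\,d\chi-\int_{W^{-1}(1)}\varphi\,d\chi .
\]
We will use three properties of this number.
\begin{enumerate}
\item[(a)] If a torus $S$ acts on $Y$ preserving $\varphi$ and $W$, both integrals can be computed on $Y^S$.
\item[(b)] We have $\la\varphi\boxtimes\varphi',W+W'\ra_{Y\times Y'}=\la\varphi,W\ra_Y\,\la\varphi',W'\ra_{Y'}$.
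\item[(c)] If $W$ is a linear form on a vector space, then $\la1,W\ra$ is $1$ for $W=0$, and $0$ otherwise.
\end{enumerate}
Property (a) is the usual localization of Euler characteristics, and (c) is immediate. For (b), note that the pushforward $W_!\varphi$ equals $\la\varphi,W\ra_Y\,\delta_0$ plus a constant, and that constant functions form an ideal for additive convolution on $\bbA^1$.

\begin{lem}
\label{lem:hyperplane}
Let $J$ be a smooth affine variety with a $\Gm$-action contracting it to a point $o$. Let $Y\subset J$ be a closed invariant subvariety, and $W$ a function of weight $1$ on $J$. If $(o,dW_o)\notin\Lambda_Y$, then $\la\Eu_Y,W\ra_Y=0$.
\end{lem}

\begin{proof}
The local intersection formula for constructible functions (\cite[Th\'eor\`eme~4.5]{sabbah},~\cite{schurmann}) says that if the graph of $dW$ meets $\Lambda_Y$ at most at $(o,dW_o)$ near this point, then the intersection multiplicity is, up to sign, the difference between $\Eu_Y(o)$ and the integral of $\Eu_Y$ over the Milnor fiber of $W$ at $o$. Here the multiplicity is $0$.

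The function $\Eu_Y$ is a linear combination of indicator functions of closed invariant subvarieties. On each of them, by homogeneity, the Milnor fiber is homotopy equivalent to the fiber over $1$. Thus $\Eu_Y(o)=\int_{W^{-1}(1)}\Eu_Y\,d\chi$. We also have $\Eu_Y(o)=\int_{W^{-1}(0)}\Eu_Y\,d\chi$, because $o$ is the only $\Gm$-fixed point.
\end{proof}

\section{Drinfeld's compactifications and their local models}
\label{sec:drinfeld}

\subsection{Definition}

The affine variety $X=\Spec\cO(G/H)$ carries a left action of $G$ and a right action of $\bar M$. It contains $G/H$, with base point $x_0$, as an open subset. Let $\cY$ be the stack of maps
\[
C\to[G\backslash X/\bar M]
\]
which generically land in the open substack $[G\backslash(G/H)/\bar M]=[\mathrm{pt}/P]$. This algebraic stack is $\tBun_P$ if $H=U$, and $\bBun_P$ if $H=[P,P]$. It contains $\Bun_P$ as a dense open substack; see~\cite{bg} and~\cite[\S1]{bfgm}.

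\subsection{Defects}
\label{ss:defects}

Let $\bY_X\subset\bY$ be the set of $\mu$ such that $x_0z^\mu$ has a limit in $X$ as $z\to0$. An equivariant embedding of $X$ in a representation shows that $\bY_X$ is a monoid. It is stable under the Weyl group of $\bar M$. Evaluating highest weight matrix coefficients on $x_0z^\mu$ gives $\bY_X\subset\bY_{\ge0}$. Equality holds if $H=[P,P]$, since all weights of $\bar T$ on $\cO(X)$ are then dominant.

Let $y$ be a $\C$-point of $\cY$, and let $\varpi$ be a local coordinate at a point $c\in C$. By the Iwasawa decomposition for $G$ and the Cartan decomposition for $\bar M$, the restriction of $y$ to the formal disc at $c$ is isomorphic to the arc $x_0\varpi^\mu$ for some $\mu\in\bY_X$. This $\mu$ is unique up to the Weyl group of $\bar M$, and is called the \emph{type} of $y$ at $c$. The finitely many points of nonzero type are the \emph{defects} of $y$.

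\subsection{Stalks}

Let $\mathfrak v=\check\fu$ if $H=U$. If $H=[P,P]$, let $\mathfrak v=\check\fu^{\check e}$ be the centralizer in $\check\fu$ of the principal nilpotent element $\check e\in\check\fm$. In both cases $\mathfrak v$ is graded by $\bY_{\ge0}\smallsetminus\{0\}$. We set $d_\mu=\dim\mathfrak v_\mu$ and
\[
K=\sum_\mu K(\mu)q^\mu=\prod_{\mu\ne0}(1-q^\mu)^{-d_\mu}\ \in\ \Z[[\bY_{\ge0}]].
\]
Thus $K(\mu)=\dim\mathrm{Sym}(\mathfrak v)_\mu$. We need the following consequence of the results of Braverman, Finkelberg, Gaitsgory and Mirkovi\'c.

\begin{thm}[\cite{bfgm}]
\label{thm:bfgm}
If $y\in\cY(\C)$ has defects of types $\mu_1,\dots,\mu_r$, then
\[
(-1)^{\dim_y\cY}\chi\bigl((\IC_\cY)_y\bigr)=K(\mu_1)\cdots K(\mu_r).
\]
\end{thm}

More precisely, this product is the total dimension of the stalk, which lies in degrees of the parity of $\dim_y\cY$. For $\bBun_P$ this is in~\cite[\S7]{bfgm}. For $\tBun_P$, \cite[Theorem~1.12]{bfgm} describes the restrictions to strata through the spherical sheaves for $M$ attached to $\mathrm{Sym}(\check\fu)$. The stalk at $\varpi^\mu$ of the sheaf attached to an $\check M$-module $V$ has total dimension $\dim V_\mu$, in degrees of the parity of the dimension of the orbit of $\varpi^\mu$~\cite{lusztig-q}. The paper~\cite{bfgm} is written over finite fields; as noted there, its results also hold in characteristic $0$.

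\subsection{Zastava schemes}
\label{ss:zastava}

Let $z$ be the coordinate on $\bbP^1$, and let $t=z^{-1}$. For $\lambda\in\bY$, let $Z^\lambda$ be the scheme of maps $y:\Spec\C[t]\to X$ such that
\[
y|_{t=0}=x_0\qquad\text{and}\qquad y\cdot z^\lambda\text{ is regular at }z=0.
\]
Such a map is a section of the $X$-bundle on $\bbP^1$ associated with the trivial $G$-torsor and the $\bar M$-torsor $\mathcal F_\lambda$ with transition function $z^\lambda$. It therefore defines a point of $\cY$ for $C=\bbP^1$. In particular it has defects, and it has an \emph{underlying map} $f:\bbP^1\to G/P$, obtained by extending its generic projection to $G/P$. Let $Z^\lambda_\circ$ be the open subset of points without defects. For $P=B$, these are the Zastava spaces of~\cite{fm}.

In a representation containing $X$, the points of $Z^\lambda$ are polynomials in $t$ of bounded degree. For large $N$ we thus get a closed embedding of $Z^\lambda$ in the smooth affine variety
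\[
J=\{y\in X(\C[t]/t^{N+1}) : y|_{t=0}=x_0\}.
\]
The $\Gm$-action which rescales $t$ preserves $Z^\lambda$, and contracts $J$ to the constant jet $o$. Hence $Z^\lambda$ is nonempty exactly when it contains $o$, that is, when $\lambda\in\bY_X$. The point $o$ has type $\lambda$ at $z=0$ and no defect elsewhere. The scheme $Z^0$ is a point. We set
\[
E(\lambda)=\Eu_{Z^\lambda}(o)\ \text{ for }\lambda\in\bY_X,\qquad E(\lambda)=0\ \text{ otherwise.}
\]

\subsection{Comparison of singularities}

The next proof uses the gluing argument familiar from the study of formal arcs; compare~\cite{bns}.

\begin{prop}
\label{prop:local}
Let $y$ be a $\C$-point of $\cY$ or of $Z^\lambda$, with defects of types $\mu_1,\dots,\mu_r$. Then the Euler obstruction at $y$ is $E(\mu_1)\cdots E(\mu_r)$. Moreover, $Z^\lambda_\circ$ is dense in $Z^\lambda$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of defects. Adding a point of type $0$ if necessary, we may assume that $C\smallsetminus\Sigma$ is affine. Let $\mathcal D_\mu$ be the category of deformations, over Artin local $\C$-algebras, of the arc $x_0\varpi^\mu$ in $[G\backslash X/\bar M]$. Restriction to formal discs sends deformations of $y$ to $\prod_i\mathcal D_{\mu_i}$. We claim that this morphism is formally smooth.

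First let $y\in\cY$. Take a small extension $A'\to A$, a deformation $y_A$, and lifts to $A'$ of its restrictions to the discs. Away from $\Sigma$, all these objects are $P$-torsors. On an affine scheme a $P$-torsor lifts along a square-zero extension, and any two lifts are isomorphic as lifts. So we can lift $y_A$ over $C\smallsetminus\Sigma$, identify the result with the given lifts on the punctured discs, and glue.

The same argument applies to the fiber of $\cY\to\Bun_{\bar M}$ over a torsor $\mathcal F$. One first identifies the $\bar M$-torsors of the given lifts with $\mathcal F$, extending the identification over $A$. One then works with liftings of $\mathcal F$ to $P$, whose deformations are governed by the cohomology of a vector bundle with fiber $\fh$. Finally, $Z^\lambda$ is an $H$-torsor over an open substack of the fiber over $\mathcal F_\lambda$, namely the one where the $G$-torsor is trivial and $\infty$ is not a defect. This proves the claim.

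Consequently, the completed local ring of a smooth chart at $y$ is versal for $\prod_i\mathcal D_{\mu_i}$, and so is that of $\prod_iZ^{\mu_i}$ at $(o,\dots,o)$. Two versal formal objects become isomorphic after adjoining power series variables~\cite[Tag~06T5]{stacks}. By Artin approximation~\cite[Corollary~2.6]{artin}, the two germs are analytically isomorphic after multiplication by smooth germs. The formula for the Euler obstruction follows.

Over such a versal ring $R$, the preimage of $X\smallsetminus(G/H)$ is a subscheme of $C\times\Spec R$ which is finite over $R$. It is determined by its reductions modulo powers of the maximal ideal, hence by the formal object of $\prod_i\mathcal D_{\mu_i}$. Its image in $\Spec R$ is the locus of points having a defect, so the above isomorphisms of versal rings respect this locus. Comparing a point of $Z^\lambda$ with its image in $\cY$, we deduce the density of $Z^\lambda_\circ$ from that of $\Bun_P$.
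\end{proof}

There are unique integers $a_\mu$ such that
\[
E=\sum_\mu E(\mu)q^\mu=\prod_{\mu\neq0}(1-q^\mu)^{-a_\mu}.
\]
Since $E$ is supported on the monoid $\bY_X$, we have $a_\mu=0$ for $\mu\notin\bY_X$.

\begin{cor}
\label{cor:criterion}
If $a_\mu=d_\mu$ for all $\mu$, then $\IC_\cY$ has irreducible singular support. The converse holds if $H=[P,P]$.
\end{cor}

\begin{proof}
Combine~\eqref{eq:criterion}, Theorem~\ref{thm:bfgm} and Proposition~\ref{prop:local}. For the converse, note that each nonzero $\mu\in\bY_{\ge0}$ is the type of the only defect of some point of $\bBun_P$: start from the trivial $P$-torsor and twist its $\bar M$-torsor by $\mu$ at a point of $C$.
\end{proof}

For $C=\bbP^1$ the trivial $G$-torsor is open in $\Bun_G$, so the spaces of quasimaps to $G/P$ are smooth over $\bBun_P$. They contain the points used in this proof, so the criterion also applies to their disjoint union.

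\section{Euler obstructions of Zastava schemes}
\label{sec:euler}

\subsection{Whittaker functions}

For $\xi\in\fh^\perp$ we define a function of weight $1$ on $J$ by
\[
W_\xi(y)=(\xi,y'),\qquad y'=\tfrac{dy}{dt}\big|_{t=0}\in\fg/\fh .
\]
For $p=gP\in G/P$ we set $\fh_p=\Ad_g(\fh)$. We call $\xi$ \emph{admissible} if $p_0$ is an isolated point of
\[
F_\xi=\{p\in G/P:\xi\in\fh_p^\perp\}.
\]
Recall that $e\in\fu$ is a \emph{Richardson element} for $P$ if $[\fp,e]=\fu$, and that such elements exist.

\begin{lem}
\label{lem:admissible}
The following elements are admissible.
\begin{enumerate}
\item For $H=U$: any $\xi\in\fp$ which is regular in $\fg$.
\item For $H=[P,P]$: any $\xi=\zeta+e$ where $\zeta\in\fa$, and $e$ is a Richardson element for the parabolic subgroup $L\cap P$ of $L=Z_G(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A regular element lies in finitely many Borel subalgebras, hence in finitely many conjugates of $\fp$.

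(2) We have $[\fp,\xi]=\fu$, because $[\fl\cap\fp,e]=\fl\cap\fu$ and $\operatorname{ad}\xi$ is invertible on the nonzero eigenspaces of $\operatorname{ad}\zeta$ in $\fu$. For $gP\in F_\xi$, the $\mathfrak z(\fm)$-component of $\Ad_g^{-1}\xi$ is conjugate to $\zeta$, so it takes finitely many values. Near $p_0$, the set $F_\xi$ therefore coincides with $\{gP:\Ad_g^{-1}\xi\in\zeta+\fu\}$. Since $\fu=\fp^\perp$, the tangent space of the latter scheme at $p_0$ is
\[
\{v\in\fg:[v,\xi]\in\fu\}/\fp=[\fp,\xi]^\perp/\fp=0. \qedhere
\]
\end{proof}

\subsection{Limits of conormal vectors}

The following proposition is the geometric heart of the paper.

\begin{prop}
\label{prop:key}
Let $\xi$ be admissible, and let $\lambda\in\bY_X$ be nonzero. Then the differential of $W_\xi$ at $o$ does not belong to $\Lambda_{Z^\lambda}$. Consequently $\la\Eu,W_\xi\ra_{Z^\lambda}=0$.
\end{prop}

\begin{proof}
The Lie algebra $t\fg[[t]]$ acts on $J$, and $t^{N+1}\fg[[t]]$ acts trivially. For $(y,\eta)\in T^*J$, define a polynomial $\phi_\eta=\sum_{i=1}^N\phi_iz^{i-1}\in\fg[z]$ by
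\[
(\phi_i,v)=\eta\bigl((t^iv)\cdot y\bigr)\qquad(v\in\fg).
\]
It depends continuously on $(y,\eta)$. For the differential of $W_\xi$ at $o$, it is the constant polynomial $\xi$.

We first describe the conormal vectors at a point $y\in Z^\lambda_\circ$. Let $f$ be the underlying map, and let $\fh_f\subset\fg\otimes\cO_{\bbP^1}$ be the subbundle with fibers $\fh_{f(z)}$. The vertical tangent bundle along the section $y$ is $\cT=(\fg\otimes\cO_{\bbP^1})/\fh_f$. It is globally generated, so $H^1(\cT(-\infty))=0$. Thus $Z^\lambda_\circ$ is smooth, of dimension $\deg\cT$ (which depends only on $\lambda$), and
\[
T_yZ^\lambda=H^0(\cT(-\infty)),\qquad
T_yJ=H^0\bigl(\cT(-\infty)/\cT(-(N+1)\infty)\bigr).
\]
The normal space is therefore $H^1(\cT(-(N+1)\infty))$. By Serre duality, a conormal vector $\eta$ at $y$ is given by the residue pairing at $\infty$ with a global section of $\fh_f^\perp\otimes\Omega^1((N+1)\infty)$. Up to sign this section is $\phi_\eta\,dz$, as one sees by evaluating on the vectors $(t^iv)\cdot y$. Hence
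\begin{equation}
\label{eq:higgs}
\phi_\eta(z)\in\fh_{f(z)}^\perp\qquad\text{for all }z\in\C.
\end{equation}

Now suppose that the first assertion is false. Since $Z^\lambda_\circ$ is dense, there are points $y_n\in Z^\lambda_\circ$ and conormal vectors $\eta_n$ at $y_n$ such that $y_n\to o$ and $\phi_{\eta_n}\to\xi$. Let $f_n$ be the underlying maps. Choose a closed coordinate ball $\mathbb B\subset G/P$, centered at $p_0$, whose boundary does not meet $F_\xi$.

The $y_n$ are polynomials in $t$ of bounded degree which converge to the constant $x_0$. So for large $n$ the map $f_n$ sends the disc $|t|\le1$ into the interior of $\mathbb B$. On the complementary disc $|z|\le1$, the $\phi_{\eta_n}$ converge uniformly to $\xi$. By~\eqref{eq:higgs} and the compactness of $\partial\mathbb B$, for large $n$ the image of this disc under $f_n$ misses $\partial\mathbb B$. As $\bbP^1$ is connected, we get $f_n(\bbP^1)\subset\mathbb B$. Hence $f_n$ is constant, equal to $p_0$.

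But then $y_n$ takes values in $P/H=\bar M$, so it is a section of $\mathcal F_\lambda$. This torsor is nontrivial because $\lambda\neq0$, which is a contradiction. The second assertion follows from Lemma~\ref{lem:hyperplane}.
\end{proof}

\subsection{Colored divisors}

For $\mu\in\bY_{\ge0}$, let $\Div^\mu$ be the variety of divisors $D=\sum_i\mu_i[c_i]$ on $\bbA^1=\Spec\C[z]$, with the $c_i$ distinct, $\mu_i\in\bY_{\ge0}$ and $\sum_i\mu_i=\mu$. It is a product of symmetric powers of $\bbA^1$, on which $\Gm$ acts by dilation. For $\zeta\in\fa$ and a series $\Phi=\sum_\mu\Phi(\mu)q^\mu$ with constant term $1$, we set
\[
W_\zeta(D)=-\sum_i(\zeta,\mu_i)c_i,\qquad
\Phi(D)=\prod_i\Phi(\mu_i),\qquad
\Phi_\zeta=\sum_\mu\la\Phi,W_\zeta\ra_{\Div^\mu}\,q^\mu .
\]

\begin{lem}
\label{lem:divisors}
If $\Phi=\prod_{\mu\ne0}(1-q^\mu)^{-n_\mu}$ with $n_\mu\in\Z$, then $\Phi_\zeta$ is the product of those factors for which $(\zeta,\mu)=0$.
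\end{lem}

\begin{proof}
We have $(\Phi\Psi)(D)=\sum_{D'+D''=D}\Phi(D')\Psi(D'')$, and $W_\zeta$ is additive in $D$. By \S\ref{ss:integration}(b), the map $\Phi\mapsto\Phi_\zeta$ is a group homomorphism. It is also continuous, so it suffices to treat $\Phi=(1-q^\mu)^{-1}$.

The associated function is then the indicator function of the divisors $\mu D_0$, where $D_0$ is an ordinary effective divisor. Those with $\deg D_0=n$ form an affine space $\bbA^n$, on which $W_\zeta$ is $-(\zeta,\mu)$ times the first elementary symmetric function. We conclude by \S\ref{ss:integration}(c).
\end{proof}

\subsection{The product formula}

Let $L\supset T$ be a Levi subgroup of $G$. Its derived subgroup $L'$ is simply connected, and $Q=L'\cap P$ is parabolic in $L'$. For $\nu\in X_*(Q/[Q,Q])$, let $\Maps^\nu$ be the variety of maps $f:\bbP^1\to L'/Q$ of degree $\nu$ with $f(\infty)=p_0$. For $e\in\fl\cap\fu$ we set $W_e(f)=(e,f')$, where the derivative is again taken at $t=0$, and
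\[
A(L'/Q,e)=\sum_\nu\la1,W_e\ra_{\Maps^\nu}\,q^\nu .
\]
This series depends only on the flag variety $L'/Q$ and on the covector which $e$ defines at $p_0$. When $[Q,Q]\subset H$ we regard it as an element of $\Z[[\bY_{\ge0}]]$, via the map $X_*(Q/[Q,Q])\to\bY$.

\begin{prop}
\label{prop:product}
Assume that $[L\cap P,L\cap P]\subset H$. Let $\zeta\in\fa$ be central in $\fl$, let $e\in\fl\cap\fu$, and assume that $\xi=\zeta+e$ is admissible. Then
\[
A(L'/Q,e)=\prod_{\mu\neq0,\ (\zeta,\mu)=0}(1-q^\mu)^{a_\mu}.
\]
\end{prop}

\begin{proof}
Let $S$ be the connected center of $L$. It acts on $Z^\lambda$ by $y\mapsto sys^{-1}$, and preserves $W_\xi$. Let us determine its fixed points.

Let $f\in\Maps^\nu$. The pullback under $f$ of the torus bundle $L'/[Q,Q]\to L'/Q$ is trivial over $\bbA^1$. So $f$ has a unique lift $\tilde f:\bbA^1\to L'/[Q,Q]$ such that $\tilde f(z)z^{-\nu}$ tends to the base point as $z\to\infty$. We regard $\tilde f$ as a map to $G/H$. As such, it is fixed by $S$.

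If $y\in Z^\lambda$ is fixed by $S$, its underlying map $f$ lands in the connected component of $p_0$ in $(G/P)^S$, which is $L'/Q$. Hence $yz^\lambda=\tilde f\cdot m$, where $m$ is a rational map to the centralizer of $S$ in $\bar M$. This centralizer is the image of $L\cap M$. It is commutative by assumption, so it equals $\bar T$. The condition at $\infty$ now gives
\begin{equation}
\label{eq:fixed}
y\,z^\lambda=\tilde f(z)\prod_i(z-c_i)^{\mu_i},\qquad\text{with }\sum_i\mu_i=\lambda-\nu,
\end{equation}
for distinct points $c_i$ and nonzero $\mu_i\in\bY$. On a formal disc $\tilde f$ lifts to $G$. So the right-hand side is regular at $c_i$ if and only if $\mu_i\in\bY_X$, and it then has type $\mu_i$ there.

Thus~\eqref{eq:fixed} gives a constructible bijection between $(Z^\lambda)^S$ and the set of pairs $(f,D)$ in $\bigsqcup_\nu\Maps^\nu\times\Div^{\lambda-\nu}$ such that $D$ has coefficients in $\bY_X$. By Proposition~\ref{prop:local}, the Euler obstruction of $Z^\lambda$ at the point $(f,D)$ is $E(D)$. Note that $E(D)=0$ for the remaining divisors.

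We have $y=(\tilde fz^{-\nu})\prod_i(1-c_it)^{\mu_i}$. The derivative of the first factor at $t=0$ lies in the image of $\fl'$, which is orthogonal to $\zeta$. The derivative of the second is $-\sum_ic_i\mu_i$, which is orthogonal to $e$. Hence
\[
W_\xi(y)=W_e(f)+W_\zeta(D).
\]
Proposition~\ref{prop:key} and properties (a), (b) of \S\ref{ss:integration} now give
\[
1=\sum_\lambda\la\Eu,W_\xi\ra_{Z^\lambda}\,q^\lambda=A(L'/Q,e)\cdot E_\zeta .
\]
It remains to apply Lemma~\ref{lem:divisors}.
\end{proof}

\section{Irreducibility for $\tBun_P$}
\label{sec:tilde}

In this section $H=U$. Then $K(\mu)$ is the number of ways to write $\mu$ as an unordered sum of coroots $\alpha^\vee$ with $\alpha\in\fR(U)$.

\begin{thm}
\label{thm:main}
The local Euler obstruction of $\tBun_P$ at a point with defects of types $\mu_1,\dots,\mu_r$ is $K(\mu_1)\cdots K(\mu_r)$. For every field $\Bbbk$, the complex $\IC_{\tBun_P}(\Bbbk)$ has irreducible singular support.
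\end{thm}

\begin{proof}
By Proposition~\ref{prop:local}, Corollary~\ref{cor:criterion} and Lemma~\ref{lem:coeff}, it suffices to prove that $a_\mu=d_\mu$ for all $\mu\ne0$.

Suppose first that $G=\mathrm{SL}_2$ and $P=B$. Then $X=\bbA^2$ and $Z^{n\alpha^\vee}=\bbA^{2n}$, so $E=(1-q^{\alpha^\vee})^{-1}$. Proposition~\ref{prop:product}, with $L=G$ and $\zeta=0$, gives
\begin{equation}
\label{eq:P1}
A(\bbP^1,e)=1-q^{\alpha^\vee}\qquad\text{for }e\neq0.
\end{equation}

In general, choose $\zeta\in\ft$ whose kernel in $\bY\otimes\Q$ is exactly $\Q\mu$. This is possible because $\C$ is uncountable. The roots of $L=Z_G(\zeta)$ are those whose coroots are proportional to $\mu$, so there are three cases.

If $L=T$, then $\zeta$ is regular, hence admissible. Proposition~\ref{prop:product} with $e=0$ gives $\prod_{\nu\in\Q\mu}(1-q^\nu)^{a_\nu}=1$. So $a_\mu=0=d_\mu$.

If $\fR(L)=\{\pm\alpha\}$ with $\alpha\in\fR(U)$, let $e$ be a root vector for $\alpha$. Then $\zeta+e$ is regular, and $[L\cap P,L\cap P]\subset U$. Proposition~\ref{prop:product} and~\eqref{eq:P1} give
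\[
\prod_{\nu\in\Q\mu}(1-q^\nu)^{a_\nu}=1-q^{\alpha^\vee}.
\]
So $a_\mu$ is $1$ if $\mu=\alpha^\vee$, and $0$ otherwise. The same is true of $d_\mu$.

Finally, suppose that $\fR(L)=\{\pm\alpha\}$ with $\alpha\in\fR(M)$. The reflection $s_\alpha$ preserves $\bY_X\subset\bY_{\ge0}$ and sends $\mu$ to $-\mu$. Hence $\mu\notin\bY_X$, and $a_\mu=0=d_\mu$.
\end{proof}

We record a consequence needed below. It is the Euler characteristic form of the Casselman--Shalika formula for the trivial representation; compare~\cite{raskin}.

\begin{cor}
\label{cor:borel}
If $e$ is a principal nilpotent element of $\fg$ lying in $\mathfrak b$, then
\[
A(G/B,e)=\prod_{\alpha\in\fR_+(G)}(1-q^{\alpha^\vee}).
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:product} with $P=B$, $L=G$ and $\zeta=0$, and use the equalities $a_\mu=d_\mu$.
\end{proof}

\section{Irreducibility for $\bBun_P$ and special orbits}
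\label{sec:bar}

\subsection{Statement}

In this section $H=[P,P]$, so that the hypothesis on $L$ in Proposition~\ref{prop:product} always holds.

\begin{thm}
\label{thm:special}
The complex $\IC_{\bBun_P}(\Q)$ has irreducible singular support if and only if $\check e$ is special in $\check\fg$.
\end{thm}

We will reduce to maximal parabolic subgroups. A uniform argument then covers all but nine of them, and these nine are settled by a degree estimate.

\subsection{Duality for nilpotent orbits}
\label{ss:duality}

Let $\mathbb O_P\subset\fg$ be the orbit of the Richardson elements for $P$. Let $\mathsf d$ be the Lusztig--Spaltenstein--Barbasch--Vogan duality between nilpotent orbits of $\fg$ and of $\check\fg$, in either direction. We use the following facts; see~\cite{ls},~\cite[Appendix]{bv} and~\cite[Chapters~11--13]{carter}.
\begin{enumerate}
\item[(D1)] The map $\mathsf d$ sends the orbit of a principal nilpotent element of a Levi subalgebra to the Richardson orbit attached to the dual Levi subalgebra.
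\item[(D2)] An orbit $\mathbb O$ lies in the closure of $\mathsf d^2\mathbb O$, and it is special if and only if $\mathbb O=\mathsf d^2\mathbb O$.
\item[(D3)] The polynomial $\pi=\prod_{\alpha\in\fR_+(M)}\alpha$ generates an irreducible special representation $\sigma$ of the Weyl group, which is the Springer representation of $\mathbb O_P$. Lusztig's invariant $\mathbf a(\sigma)$ equals $|\fR_+(M)|$, and the Springer fibers over $\mathsf d\mathbb O_P$ have dimension $\mathbf a(\sigma\otimes\mathrm{sgn})$.
\end{enumerate}
Let $b(G)$ be the dimension of these Springer fibers, and set
\[
\delta(G)=\dim\check\fu^{\check e}-b(G).
\]
The Springer fiber of $\check e$ has dimension $\frac12(\dim\check\fg^{\check e}-\dim T)=\dim\check\fu^{\check e}$. So by (D1) and (D2) we have $\delta(G)\ge0$, with equality if and only if $\check e$ is special.

The sum of all reflections acts on $\sigma$ by the scalar $\mathbf a(\sigma\otimes\mathrm{sgn})-\mathbf a(\sigma)$; see~\cite[\S\S5.11--5.12]{lusztig-book}. Each reflection of $M$ sends $\pi$ to $-\pi$. Hence (D3) gives
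\begin{equation}
\label{eq:reflections}
\sum_{\alpha\in\fR(U)}s_\alpha(\pi)=b(G)\,\pi .
\end{equation}

\subsection{Reduction to maximal parabolic subgroups}

Let $\mathcal L$ be the set of Levi subgroups of $G$ which are minimal among those strictly containing $M$. For $L\in\mathcal L$, the subgroup $L\cap P$ is a maximal parabolic subgroup of $L$, with Levi factor $M$.

\begin{lem}
\label{lem:reduction}
Each of the two conditions in Theorem~\ref{thm:special} holds for $(G,P)$ if and only if it holds for $(L,L\cap P)$ for all $L\in\mathcal L$.
\end{lem}

\begin{proof}
The sets $\fR(L\cap U)$ with $L\in\mathcal L$ partition $\fR(U)$. Applying~\eqref{eq:reflections} to $G$ and to each $L$, we get $b(G)=\sum_Lb(L)$. Therefore $\delta(G)=\sum_L\delta(L)$. All terms are nonnegative, which proves the assertion about specialness.

For irreducibility we use Corollary~\ref{cor:criterion}. The lattice $\bY$ is the same for $G$ and for each $L$. Given $\mu\neq0$, choose $\zeta\in\fa$ whose kernel in $\bY\otimes\Q$ is $\Q\mu$. Then $L=Z_G(\zeta)$ is either $M$ or a member of $\mathcal L$, and every member arises in this way. Let $e$ be a Richardson element for $L\cap P$. By Lemma~\ref{lem:admissible}, we can apply Proposition~\ref{prop:product} to $\zeta+e$ in the group $G$, and also to $e$ in the group $L$. This gives
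\[
\prod_{\nu\in\Q\mu}(1-q^\nu)^{a_\nu(G)}=A(L'/Q,e)=\prod_\nu(1-q^\nu)^{a_\nu(L)}.
\]
So $a_\nu(L)$ equals $a_\nu(G)$ on the line $\Q\mu$ and vanishes elsewhere. The same is clearly true for $d_\nu$. If $L=M$, both $a_\nu(L)$ and $d_\nu(L)$ are zero. The assertion follows.
\end{proof}

\subsection{Richardson elements which are principal in a Levi subalgebra}

Fix a Richardson element $e$ for $P$. It is admissible, and Proposition~\ref{prop:product} gives
\begin{equation}
\label{eq:full}
A(G/P,e)=\prod_{\mu\ne0}(1-q^\mu)^{a_\mu}.
\end{equation}
A connected subgroup of $G$ which stabilizes the line $\C e$ preserves $F_e$. It therefore fixes the isolated point $p_0$, and so it is contained in $P$.

\begin{lem}
\label{lem:principal}
If $e$ is principal in the Lie algebra of some Levi subgroup, then Theorem~\ref{thm:special} holds for $(G,P)$.
\end{lem}

\begin{proof}
Let $L$ be such a Levi subgroup. Its connected center fixes $e$, hence lies in $P$. After conjugating $e$ and $L$ by an element of $P$, we may assume that $T\subset L$. The nilradical of $\fl\cap\fp$ contains the principal nilpotent element $e$, so $L\cap P$ is a Borel subgroup of $L$ and $L\cap M=T$. Proposition~\ref{prop:product} with $\zeta=0$, together with Corollary~\ref{cor:borel} for $L$, gives
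\[
a_\mu=\#\{\alpha\in\fR_+(L):\bar\alpha=\mu\}.
\]

Choose $v\in\check\ft$ whose centralizer in $\check\fg$ is $\check\fl$, and take $\check e$ in $\check\fm\cap\check{\mathfrak b}$. Since $L\cap M=T$, the element $v$ is regular in $\check\fm$. So for $s\neq0$ the element $\check e+sv$ is $\check M$-conjugate to $sv$, and its kernel on the $\check M$-module $\check\fu_\mu$ has dimension $a_\mu$. Letting $s$ tend to $0$, we obtain $a_\mu\le d_\mu$.

By (D1), $\mathsf d\mathbb O_P$ is the Richardson orbit attached to $\check\fl$, so $b(G)=|\fR_+(L)|$. Hence
\[
\sum_\mu(d_\mu-a_\mu)=\dim\check\fu^{\check e}-|\fR_+(L)|=\delta(G).
\]
Thus $a_\mu=d_\mu$ for all $\mu$ if and only if $\delta(G)=0$.
\end{proof}

\subsection{A degree estimate}

Assume here that $G$ is simple and that $P$ is the maximal parabolic subgroup attached to a fundamental weight $\omega$. We use $\omega$ to identify $\bY$ with $\Z$. Let $h\in X_*(T)$ be the dominant cocharacter given by the weighted Dynkin diagram of $\mathbb O_P$.

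\begin{lem}
\label{lem:degree}
If $\IC_{\bBun_P}$ has irreducible singular support, then $\sum_kk\,d_k\le\la\omega,h\ra$.
\end{lem}

\begin{proof}
By~\eqref{eq:full} and Corollary~\ref{cor:criterion}, irreducibility implies that $A(G/P,e)$ is a polynomial of degree $\sum_kkd_k$. So it suffices to show that $\la1,W_e\ra_{\Maps^n}=0$ for $n>\la\omega,h\ra$.

Choose a cocharacter $\gamma$ conjugate to $h$ with $\Ad_{\gamma(s)}e=s^2e$. It stabilizes $\C e$, so it takes values in $P$. Write based maps as functions of $t$, and let $\Gm$ act on $\Maps^n$ by
\[
(s\cdot f)(t)=\gamma(s)f(s^2t).
\]
This action preserves $W_e$, and a fixed map satisfies $f(s^2)=\gamma(s)^{-1}f(1)$. The weights of $\gamma$ on the irreducible representation $V$ of highest weight $\omega$ lie between $-\la\omega,h\ra$ and $\la\omega,h\ra$. So the map $s\mapsto\gamma(s)^{-1}f(1)$ to $G/P\subset\bbP(V)$ has degree at most $2\la\omega,h\ra$, and $f$ has degree at most $\la\omega,h\ra$. For larger $n$ there is no fixed point, and we conclude by \S\ref{ss:integration}(a).
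\end{proof}

\subsection{Proof of Theorem~\ref{thm:special}}

By Lemma~\ref{lem:reduction} we may assume that $P$ is maximal. In view of~\eqref{eq:full}, both conditions depend only on the simple factor of $G$ which acts nontrivially on $G/P$. So we may also assume that $G$ is simple.

In type $A$ every nilpotent element is principal in a Levi subalgebra, so Lemma~\ref{lem:principal} applies. In types $B$, $C$ and $D$, the group $P$ is the stabilizer of an isotropic subspace $V_1$ of the natural representation $V$. The element $e$ lowers the flag $V_1\subset V_1^\perp\subset V$, so its Jordan blocks have size at most $3$. Each pair of equal blocks is principal in a general linear factor of a Levi subalgebra. If any blocks remain, they form one of the partitions $(1)$, $(2)$, $(3)$, $(3,1)$. These are principal in $\mathfrak{so}_1$, $\mathfrak{sp}_2$, $\mathfrak{so}_3$, $\mathfrak{so}_4$ respectively, so Lemma~\ref{lem:principal} applies again.

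For exceptional groups we read $\mathbb O_P$, its weighted Dynkin diagram and the list of special orbits from~\cite[\S\S13.1, 13.4]{carter}. We label $P$ by the node of $\omega$, in Bourbaki's numbering. The following Richardson orbits are principal in a Levi subalgebra, so they are covered by Lemma~\ref{lem:principal}.
\[
\begin{array}{c|l|l}
G&\text{nodes}&\mathbb O_P\text{, in the same order}\\ \hline
F_4&1,4&A_2,\ \tilde A_2\\
E_6&1,2,3,5,6&2A_1,\ A_2,\ A_2{+}2A_1,\ A_2{+}2A_1,\ 2A_1\\
E_7&1,2,4,5,6,7&A_2,\ A_2{+}3A_1,\ A_4{+}A_2,\ A_3{+}A_2{+}A_1,\ 2A_2,\ (3A_1)''\\
E_8&1,3,4,6,8&2A_2,\ A_4{+}A_2{+}A_1,\ A_6{+}A_1,\ A_4{+}A_2,\ A_2
\end{array}
\]
The nine remaining cases are listed below. The number $d_k$ counts the irreducible summands of $\check\fu_k$ under a principal $\mathfrak{sl}_2$ of $\check\fm$.
\[
\begin{array}{c|c|c|c|l|c|c}
G&\text{node}&\check e&\mathbb O_P&(d_1,d_2,\dots)&\sum_kkd_k&\la\omega,h\ra\\ \hline
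G_2&1&\tilde A_1&G_2(a_1)&(1,1)&3&2\\
G_2&2&A_1&G_2(a_1)&(1,1,1)&6&4\\
F_4&2&A_2+\tilde A_1&F_4(a_3)&(2,3,1,1)&15&12\\
F_4&3&\tilde A_2+A_1&F_4(a_3)&(3,2,1)&10&8\\
E_6&4&2A_2+A_1&D_4(a_1)&(5,3,1)&14&12\\
E_7&3&A_5+A_1&D_4(a_1)&(5,3,1)&14&12\\
E_8&2&A_7&D_4(a_1)+A_2&(6,4,1)&17&16\\
E_8&5&A_4+A_3&E_8(a_7)&(7,6,4,2,1)&44&40\\
E_8&7&E_6+A_1&D_4(a_1)&(5,3,1)&14&12
\end{array}
\]
For example, for node $2$ of $E_8$ the spaces $\check\fu_k$ are the $\mathfrak{sl}_8$-modules $\Lambda^3\C^8$, $\Lambda^6\C^8$ and $\C^8$, which have $6$, $4$ and $1$ summands. In that case $h=2\omega_2^\vee$, and the coefficient of $\alpha_2$ in $\omega_2$ is $8$.

In each of the nine cases $\check e$ is not special. In each of them $\sum_kkd_k>\la\omega,h\ra$, so the singular support is reducible by Lemma~\ref{lem:degree}. This completes the proof. \qed

\end{document}
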